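\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Immersions of Surfaces without Quadruple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $q$-invariant of immersions of a closed connected surface into $\R^3$ is an
invariant that can change only when a quadruple point occurs. Nowik bounded,
and later classified, the $q$-invariants of finite order. We determine all
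$q$-invariants, by showing that in each regular homotopy class the immersions
without quadruple points form exactly two connected components. For the sphere
this answers two questions of Seidel. More generally, for closed hypersurfaces
in any manifold of dimension $m\geq 3$, we give a complete obstruction to
removing the $(m+1)$-tuple points of a regular homotopy.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected surface $F$, orientable or not, and give the space of
immersions $\Imm(F,\R^3)$ the $C^\infty$ topology. By a $k$-tuple point of a map
we mean a point with at least $k$ preimages.

\begin{dfn}\label{dq}
Let $N\subseteq\Imm(F,\R^3)$ be the open set of immersions without quadruple
points. Its connected components are called \emph{chambers}. A
\emph{$q$-invariant} is a function from the set of chambers to $\Z/2$.
\end{dfn}

This agrees with the definition in [N2], since points and paths in $N$ can be
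made generic. The basic example comes from the theorem of [N1] that every
closed generic regular homotopy of $F$ in $\R^3$ has an even number of quadruple
points. (For the sphere this is due to Max and Banchoff [MB].) Counting
quadruple points mod 2, starting from a base immersion, therefore defines a
non-constant $q$-invariant $Q$ on each regular homotopy class $A$.

A $q$-invariant has order $\leq n$ if it sums to zero over the $2^{n+1}$
resolutions of every immersion with $n+1$ generic quadruple points. Such
invariants on $A$ form a vector space $V_n(A)$, and $Q\in V_1(A)$. The main
theorem of [N2] is that $\dim V_n(A)/V_{n-1}(A)\leq 1$ for orientable $F$. Nowik
later classified all finite order invariants of immersed surfaces, and showed
that they are functions of order one invariants ([N4], [N5], [N6]).

These results give no upper bound for the number of chambers, since chambers
might be distinguished by invariants which are not of finite order. For triple
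points this does happen: using such an invariant, Seidel [Se] showed that the
space of immersed spheres without triple points has infinitely many components.
He asked whether there are more than two chambers for $F=S^2$. We settle this
for every surface:

\begin{thm}\label{main}
For any closed connected surface $F$, every regular homotopy class
$A\subseteq\Imm(F,\R^3)$ contains exactly two chambers. That is, $i,j\in N\cap A$
are joined by a regular homotopy without quadruple points if and only if
$Q(i)=Q(j)$. Otherwise they are joined by one with a single quadruple point.
\end{thm}

\begin{cor}\label{cq}
The only $q$-invariants on $A$, of finite order or not, are $0$, $1$, $Q$ and
$1+Q$.
\end{cor}

In particular $V_n(A)=V_1(A)$ for $n\geq1$, which can also be read off from [N5]
and [N6]. What is new is that no assumption on the order is needed.

The space $\Imm(S^2,\R^3)$ is connected [S], and $Q$ separates the standard
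embedding $e$ from $-e$ [MB]. Hence:

\begin{cor}\label{cs}
Every immersion $S^2\to\R^3$ without quadruple points can be deformed, through
such immersions, to exactly one of $e$ and $-e$.
\end{cor}

This gives a negative answer to Seidel's question above. It does the same for
his second question, whether a certain sphere of revolution must pass through a
quadruple point on its way to an embedding. Theorem \ref{main} also turns the
known formulae for $Q$, such as that of [N3], into necessary and sufficient
conditions for avoiding quadruple points.

We obtain Theorem \ref{main} from a result about arbitrary hypersurfaces. From
now on $M$ is a connected manifold without boundary of dimension $m\geq3$, $F$ is
any closed $(m-1)$-manifold, possibly disconnected, and
$$r=m+1 .$$
We let $N\subseteq\Imm(F,M)$ be the set of immersions without $r$-tuple points,
and again call its components chambers. Fix $i_0\in N$. In Section \ref{smu} we
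define an Abelian group $\Gamma$ by explicit generators and relations. To a
generic regular homotopy $H$ starting at $i_0$ we assign $\mu(H)\in\Gamma$, a sum
of one signed generator for each $r$-tuple point of $H$.

\begin{thm}\label{gen}
\begin{enumerate}
\item $H$ is homotopic, relative to its ends, to a regular homotopy without
$r$-tuple points if and only if $\mu(H)=0$. More precisely, the least number of
$r$-tuple points of a generic regular homotopy in the homotopy class of $H$ is
the word length of $\mu(H)$.
\item Every element of $\Gamma$ is of the form $\mu(H)$.
\item Let $m$ be odd. Then $\Gamma\cong\Z/2$ if and only if $F$ is connected and
$i_0$ is surjective on fundamental groups. In that case $\mu(H)$ is the number
of $r$-tuple points mod 2.
\end{enumerate}
\end{thm}

For orientable hypersurfaces of Euclidean space this gives the number of
chambers in all cases. It also shows that connectedness is needed in Theorem
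\ref{main}.

\begin{thm}\label{euc}
Let $F$ be orientable, $m\geq 3$, and let $A\subseteq\Imm(F,\R^m)$ be a regular
homotopy class. If $F$ is connected and $m$ is odd, then $A$ contains exactly
two chambers. Otherwise it contains infinitely many.
\end{thm}

Theorem \ref{gen} is a Whitney trick for $r$-tuple points in codimension one.
Whitney tricks for higher multiplicity were proved by Mabillard and Wagner [MW]
and Melikhov [Me] in codimension at least 3, and in [AMSW] in codimension 2. In
codimension one, Carter [C] removes multiple points by surgery, which changes
the immersed manifold. The degree of a multiple point and the relations defining
$\Gamma$ generalize the degree, Proposition 2.2 and the 10 term relation of [N2]
(see also [G], [N4]). The plan of inverting an intersection invariant by finger
moves is familiar from treatments of the Dax isomorphism, such as [KT].

The idea of the proof, for $m=3$, is this. Passing through a quadruple point is
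equivalent to pushing four thin fingers through a common point. A moving arc in
a 3-manifold generically misses the triple points of a moving surface, so these
fingers can be carried along any path in $N$. It follows that the chamber one
arrives at depends only on the chamber one leaves, and on homotopy data attached
to the quadruple point.

\section{The Invariant $\mu$}\label{smu}

The \emph{track} of a family of immersions $H_t$ is the map
$(x,t)\mapsto(H_t(x),t)$. For our purposes a regular homotopy $H_t$ is
\emph{generic} if its ends lie in $N$, it leaves $N$ at only finitely many
times, and at each such time the following holds. There is a single $r$-tuple
point, exactly $r$ sheets pass through it, any $m$ of these are transverse in
$M$, and the $r$ sheets of the track are transverse in $M\times\R$. Any regular
homotopy with ends in $N$ can be perturbed to a generic one, relative to its
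ends.

Let $A$ be the regular homotopy class of $i_0$ and $\tA$ its universal cover,
with a base point over $i_0$ which we also call $i_0$. Let $\tN\subseteq\tA$ be
the preimage of $N\cap A$, and $\cC$ the set of components of $\tN$, which we
call the chambers of $\tA$. Until Section \ref{scount}, regular homotopies are
regarded as paths in $\tA$.

Let $\tM$ be the universal cover of $M$, with a fixed orientation. Let $\pi$ be
its deck group and $w:\pi\to\{\pm1\}$ the orientation character. Let $\tF\to F$
be the pullback of $\tM\to M$ by $i_0$. By homotopy lifting, each $i\in\tA$
determines a proper equivariant immersion $\tilde\imath:\tF\to\tM$. Small
neighborhoods in $\tM$ will be identified with their images in $M$.

A choice of one of the two local sides of a sheet of $\tilde\imath$ amounts to a
local orientation of $\tF$. We therefore define a \emph{side} to be a component
of the orientation double cover of $\tF$. The set $S$ of sides does not depend on
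$i$. It has an involution $s\mapsto -s$, passing to the opposite side. The group
$\pi$ acts on $S$, by carrying local sides of sheets to local sides of sheets.
Let $L$ be the Abelian group generated by $S$ with the relations $s+(-s)=0$. It
has a summand $\Z$ for each orientable component of $\tF$, and a summand $\Z/2$
for each non-orientable one.

\begin{dfn}\label{ddeg}
Fix $p_0\in\tM-\tilde\imath_0(\tF)$. For $i\in\tA$ and
$p\in\tM-\tilde\imath(\tF)$, take a generic path from $(i_0,p_0)$ to $(i,p)$ in
$\tA\times\tM$. Each time the point crosses a sheet, record the side which it
leaves. The sum of these sides is the \emph{degree} $\deg(i,p)\in L$.
\end{dfn}

Each coordinate of the degree is an intersection number, integral or mod 2, and
$\tA\times\tM$ is simply connected. So the degree does not depend on the path.
For $\alpha\in\pi$ we have $\deg(i,\alpha p)=\alpha*\deg(i,p)$, where
$\alpha*\ell=\alpha\ell+\deg(i_0,\alpha p_0)$.

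\begin{dfn}\label{dgam}
Let $\Gamma_0$ be the Abelian group with generators $[\ell;s_1,\dots,s_r]$, where
$\ell\in L$ and $s_k\in S$, and the relations:
\begin{enumerate}
\item[(R1)] interchanging two of the $s_k$ multiplies a generator by $-1$;
\item[(R2)] $[\ell+s_1;-s_1,s_2,\dots,s_r]=-[\ell;s_1,s_2,\dots,s_r]$;
\item[(R3)] $[\alpha*\ell;\alpha s_1,\dots,\alpha s_r]
=w(\alpha)[\ell;s_1,\dots,s_r]$ for $\alpha\in\pi$.
\end{enumerate}
Let $\Gamma$ be the quotient of $\Gamma_0$ by all the elements
$\partial[\ell;s_0,\dots,s_r]$, defined as
$$\sum_{k=0}^r(-1)^k\Big([\ell;s_0,\dots,\widehat{s_k},\dots,s_r]
-[\ell+s_k;s_0,\dots,\widehat{s_k},\dots,s_r]\Big).$$
\end{dfn}

\begin{dfn}\label{dmu}
Let $H$ be generic. Lift an $r$-tuple point of its track to
$(p,t)\in\tM\times\R$, and choose local defining functions $f_1,\dots,f_r$ for
the $r$ sheets of the track. These are coordinates near $(p,t)$. Let $\ell$ be
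the value of $\deg(H_{t'},p')$ at nearby points $(p',t')$ where all $f_k>0$. Let
$s_k$ be the side $f_k>0$ of the $k$th sheet, and let $o=\pm1$ be the
orientation sign of the coordinates. We call
$$\theta=(\ell;s_1,\dots,s_r;o)$$
a \emph{type} of the $r$-tuple point. Define $\mu_0(H)\in\Gamma_0$ as the sum of
the elements $o\,[\ell;s_1,\dots,s_r]$ over the $r$-tuple points of $H$, and let
$\mu(H)$ be its image in $\Gamma$.
\end{dfn}

The relations (R1), (R2), (R3) say that $o\,[\ell;s_1,\dots,s_r]$ does not depend
on the order of the $f_k$, on their signs, or on the lift.

Since any $m$ of the sheets are transverse in $M$, we can multiply the $f_k$ by
non-zero constants so that $\sum df_k$ is a negative multiple of $dt$ at $(p,t)$.
We then call the functions, and the type, \emph{normalized}. In this case the
region where all $f_k>0$ is the small simplex which shrinks to the $r$-tuple
point. The sign $o$ is determined by the orientation of the basis
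$df_1,\dots,df_m$ of $T_p^*\tM$, opposite orientations giving opposite signs.

\begin{prop}[The $2r+2$ Term Relation]\label{pdisc}
Let $H_z\in\tA$ be a smooth family parameterized by a 2-disc $\Delta$. Assume
that the boundary loop $\partial H$ is generic, and that the track is
self-transverse at all its $r$-tuple points. Then $\mu_0(\partial H)$ is a sum of
terms $\pm\partial[\ell;s_0,\dots,s_r]$, one for each $(r+1)$-tuple point of the
track. Here $\ell$ and the $s_k$ are read off from defining functions
$f_0,\dots,f_r$ as in Definition \ref{dmu}.
\end{prop}

\begin{proof}
Apart from circles, which we ignore, the $r$-tuple points of the track form a
finite graph in $M\times\Delta$. It has a vertex of valence 1 for each $r$-tuple
point of $\partial H$, and a vertex of valence $2r+2$ for each $(r+1)$-tuple
point.

Label an oriented edge by $o\,[\ell;s_1,\dots,s_r]$ as in Definition \ref{dmu},
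where now $o$ is the sign of $df_1\wedge\dots\wedge df_r\wedge\omega$ on
$\tM\times\Delta$, and $\omega$ is a covector which is positive along the edge.
By (R1)--(R3) the label is well defined. It is constant along the edge, and
changes sign with its orientation. So if we orient each end of each edge away
from its vertex, the labels of all the ends sum to zero.

The ends over $\partial\Delta$ contribute $\pm\mu_0(\partial H)$. At an
$(r+1)$-tuple point, $f_0,\dots,f_r$ are coordinates and the edges are the
coordinate half-axes. Up to one common sign, the half-axis $f_k>0$ has label
$(-1)^k[\ell;\dots,\widehat{s_k},\dots]$ and the half-axis $f_k<0$ has label
$-(-1)^k[\ell+s_k;\dots,\widehat{s_k},\dots]$. These add up to
$\partial[\ell;s_0,\dots,s_r]$.
\end{proof}

By transversality, every generic loop in $\tA$ bounds such a family. So $\mu(H)$
depends only on the ends of $H$ in $\tA$, and we may define
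$$\Phi:\cC\to\Gamma$$
by $\Phi(C)=\mu(H)$, where $H$ is any generic path from $i_0$ to a point of $C$.

\section{Finger Moves}\label{sfing}

\begin{dfn}\label{dfing}
A \emph{finger} on an immersion $i$ consists of an embedding $c:D\to F$ of a disc
$D\subseteq\R^{m-1}$ centered at $0$, and an immersion
$e:D\times[0,1+\rho]\to M$, $\rho>0$, such that $e(y,0)=i(c(y))$. We allow $D$
and $\rho$ to be shrunk. The \emph{foot} of the finger is $c(0)$, its \emph{core}
is the arc $\gamma(u)=e(0,u)$, $0\leq u\leq1$, and its \emph{tip} is $\gamma(1)$.
Its \emph{height function} is the germ $h$ at the tip given by $h(e(y,u))=u-1$
for $(y,u)$ near $(0,1)$.
\end{dfn}

Fix a smooth radial function $\beta:\R^{m-1}\to[0,1]$ which is supported in
$|y|<1$ and equals 1 for $|y|\leq\frac12$. To \emph{push} a finger by the amount
$a$, with width $\ep$, is to replace $i(c(y))$ by
$$e\big(y,\,a\beta(y/\ep)\big).$$
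The result is an immersion, and letting $a$ grow from $0$ gives a regular
homotopy.

\begin{dfn}\label{dsys}
Given finitely many fingers on $i\in N$ with distinct feet, let $K$ be obtained
from $F$ by attaching a copy of $[0,1]$ to each foot at $u=0$. Let
$\kappa:K\to M$ be given by $i$ and the cores. The fingers form a \emph{system}
if:
\begin{enumerate}
\item[(a)] the preimage under $\kappa$ of each tip consists only of endpoints
$u=1$;
\item[(b)] $\kappa$ has no $r$-tuple points other than tips.
\end{enumerate}
A \emph{hand} is a system of $r$ fingers with a common tip, whose height
functions satisfy $h_1+\dots+h_r=0$, with $h_1,\dots,h_m$ local coordinates.
\end{dfn}

Cores may cross the hypersurface, each other and themselves. A single finger will
always be assumed to form a system.

\begin{lemma}\label{lthin}
Given a system, let $\ep$ be sufficiently small, and then let $\eta>0$ be
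sufficiently small. Push the fingers with width $\ep$, by amounts in
$[0,1+\eta]$.
\begin{enumerate}
\item The preimages of a tip $p$ under the resulting immersion are precisely the
feet of those fingers with tip $p$ which are pushed by the amount $1$.
\item Assume that the fingers at each tip either number at most $m$, or form a
hand and are pushed by a common amount. Then the $r$-tuple points of the
resulting immersion are precisely the tips of the hands which are pushed by the
amount $1$.
\end{enumerate}
The bounds on $\ep$ and on $\eta/\ep$ are uniform in compact smooth families of
systems.
\end{lemma}

\begin{proof}
Let $K_\ep\supseteq K$ be obtained from $F$ by attaching the cylinders
$\{|y|\leq\ep\}\times[0,1+\ep]$ along the maps $c$, and extend $\kappa$ by the
maps $e$. The extension is locally injective, since near $u=0$ each $e$ is a
one-sided collar of a sheet of $i$. For $\eta\leq\ep$, the pushed immersion is the
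composition of $\kappa$ with an injection $F\to K_\ep$.

Let $\ep\to0$ along a sequence, and take $r$ distinct points of each $K_\ep$
having a common image. A subsequence converges to $r$ points of $K$ with a common
image, and these are distinct by local injectivity. By (a) and (b) they are
endpoints with a common tip. Thus for small $\ep$, any $r$ distinct points of
$K_\ep$ with a common image are close to $r$ distinct endpoints with a common
tip. In the same way, a point of $K_\ep$ mapping to a tip $p$ is close to an
endpoint mapping to $p$, and so equals it. This proves (1).

For (2), it follows that an $r$-tuple point $x$ is of the form $e_k(y_k,u_k)$,
$k=1,\dots,r$, where the $e_k$ form a hand and $(y_k,u_k)$ is close to $(0,1)$. If
this hand is pushed by $a$, then
$$h_k(x)=a\beta(y_k/\ep)-1\leq a-1\leq\eta .$$
Since $\sum h_k(x)=0$, we get $|h_k(x)|\leq m\eta$ for all $k$. As
$h_1,\dots,h_m$ are coordinates, each $|y_k|$ is at most a constant times $\eta$.
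So if $\eta/\ep$ is small then $\beta(y_k/\ep)=1$, and $h_k(x)=a-1$ for all $k$.
Hence $a=1$ and $x$ is the tip. The converse follows from (1).

For a compact family, the same argument applies after passing to a subsequence
along which the parameter converges.
\end{proof}

Pushing by the amount $1+\eta$ will be called \emph{pushing through}. From now
on $i\in\tN$, and every tip comes with a lift $p\in\tM$. The core then lifts to an
arc ending at $p$. This arc leaves $\tilde\imath(\tF)$ into some side $s\in S$,
which we call the \emph{side} of the finger.

Pushing a hand through is a generic regular homotopy, with time parameter $a$,
which has a single $r$-tuple point. The functions $f_k=h_k-(a-1)$ are normalized
defining functions there. The resulting type is called the \emph{type of the
hand}. It is $(\deg(i,p);s_1,\dots,s_r;o)$, where the $s_k$ are the sides of the
fingers and $o$ records the orientation of the chart $h_1,\dots,h_m$.

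Let
$$P=\{(i,p)\in\tN\times\tM : p\notin\tilde\imath(\tF)\}.$$
The next lemma is where the assumption $m\geq3$ is used.

\begin{lemma}\label{lmove}
\begin{enumerate}
\item Let $i\in\tN$. Prescribe for each of finitely many fingers a tip off
$\tilde\imath(\tF)$, a side, and a height function (any germ of a submersion
vanishing at the tip). After an arbitrarily small perturbation of $i$, there is a
system with these data.
\item Let $(i,p)$ and $(i',p')$ lie in the same component of $P$. Suppose we are
given on $i$ and $i'$, with tips $p$ and $p'$, either single fingers with the same
side, or hands of the same type. Then, after possibly reflecting the coordinate
$y$ in some of the fingers, they are joined by a smooth family of single fingers,
respectively hands, over a path $(i_t,p_t)$ in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (2). The proof of (1) is the same construction without the parameter.
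Start with any smooth path $(i_t,p_t)$ in $P$ between the given points. All
choices below extend those given at $t=0,1$.

First choose the height functions at $p_t$. For one finger this is possible since
the non-zero covectors form a connected set. For a hand, the two charts
$h_1,\dots,h_m$ have the same orientation. So they are joined by a family of charts
centered at $p_t$, and we put $h_r=-(h_1+\dots+h_m)$.

Next choose the feet. Corresponding fingers have the same side, so their lifted
feet, together with the local sides into which the cores start, are joined by paths
in the orientation cover of $\tF$. Since $\dim F\geq2$, we may assume that the feet
are distinct in $F$ for every $t$.

Now choose the cores $\gamma_t$. Near $u=0$ let $\gamma_t$ leave the foot
transversely into the chosen side. Near $u=1$ let it arrive at $p_t$ with
$(h\circ\gamma_t)'(1)>0$. Since $\tM$ is simply connected, this extends over the
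square of all $(t,u)$. The condition $\gamma_t'(u)=0$ has codimension $m>2$, so for
a generic extension every $\gamma_t$ is immersed.

To obtain (a) and (b) we use general position for $0<t<1$ and $0<u<1$, with small
perturbations which are flat at the boundary. Perturb $i_t$ within $\tN$ so that its
track is self-transverse. For $n\leq m$ the $n$-tuple points of the track then form
an immersed manifold of dimension $r-n$ in $M\times(0,1)$. The tracks of the open
cores have codimension $m-1$. So for generic cores, the set of points with $n$
preimages in $F$ and $b=r-n\geq1$ preimages in the open cores has dimension
$$(r-n)-b(m-1)=-b(m-2)<0,$$
and is empty. The case $b=0$ does not occur since $i_t\in\tN$. This gives (b). The
set where an open core meets the image of $p_t$ in $M$ has dimension $2-m<0$, which
gives (a). Reparameterize the cores so that $h(\gamma_t(u))=u-1$ near $u=1$.

It remains to thicken the cores. In an immersed tubular neighborhood of a core, a
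finger amounts to coordinates $(y,u)$ with the following properties. On the core,
$y=0$ and $u$ is the parameter. On the sheet through the foot $u=0$, and near the
tip $u=1+h$. The germs of such functions $u$ form a non-empty convex set. So do the
germs $y$ inducing a given normal framing of the core. An arc has two homotopy
classes of normal framings, and they are interchanged by a reflection of $y$. So up
to this reflection, the thickenings at $t=0,1$ extend to all $t$.
\end{proof}

Reflecting $y$ has no effect on pushing, since $\beta$ is radial. Applying Lemma
\ref{lthin} to the families of Lemma \ref{lmove}(2), we get:

\begin{cor}\label{cwell}
Let $(i,p)\in P$.
\begin{enumerate}
\item If $j$ is obtained from $i$ by pushing through a single finger with tip $p$
and side $s$, then the component of $(j,p)$ in $P$ depends only on $s$ and on the
component of $(i,p)$.
\item If $j$ is obtained from $i$ by pushing through a hand with tip $p$, then the
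chamber of $j$ depends only on the type of the hand and on the component of $(i,p)$.
\end{enumerate}
\end{cor}

Together with Lemma \ref{lmove}(1), part (1) defines a map
$U_s:\pi_0(P)\to\pi_0(P)$ for each $s\in S$. We next show that every crossing is
equivalent to a push.

\begin{lemma}\label{lcross}
\begin{enumerate}
\item Let $H$ be generic with a single $r$-tuple point, of normalized type $\theta$.
Then there is a hand of type $\theta$, on an immersion in the chamber of $H_0$, such
that pushing it through leads to the chamber of $H_1$.
\item Let $(i_t,p_t)$ be a path in $\tN\times\tM$ which lies in $P$ except at one
time, when $p_t$ crosses a single sheet transversely, leaving the side $s$. Then
$U_s$ maps the component of its initial point to that of its terminal point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j=H_{t_0}$ have the $r$-tuple point $p$, with normalized functions $f_k$.
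An immersion close to $j$ has $r$ sheets near $p$, of which the first $m$ meet in one
point. It has an $r$-tuple point if and only if this point lies on the last sheet. So
near $j$ the complement of $\tN$ is a two-sided hypersurface, and moving the last sheet
transversely gives it a product neighborhood. The same holds near any immersion whose
only $r$-tuple point has exactly $r$ sheets, any $m$ of them transverse. Consequently,
along a path of such immersions the two adjacent chambers do not change.

Choose coordinates $g_1,\dots,g_m$ centered at $p$, with $g_k=f_k(\cdot,t_0)$. By the
normalization, $f_r(\cdot,t_0)=-\sum_{k\leq m}\phi_kg_k$ with smooth functions $\phi_k$
which are positive at $p$. Replace $g_k$ by $\phi_kg_k$ and put
$g_r=-(g_1+\dots+g_m)$. In a small ball $B$ about $p$, the image of $j$ now consists of
the $r$ hyperplanes $g_k=0$. Let $v_k$ be the vector with $g_k(v_k)=1$ and
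$g_l(v_k)=-1/m$ for $l\neq k$. Identify the $k$th hyperplane linearly with $\R^{m-1}$,
so that its unit disc lies in the interior of $B$.

For small $\tau>0$ let $i\in\tN$ be obtained from $j$ by replacing the $k$th sheet, for
each $k$, with the graph $y\mapsto y-\tau\beta(y)v_k$. Near $p$ the new sheets bound the
simplex $\{g_k\geq-\tau \text{ for all } k\}$. The maps
$$e_k(y,u)=y+\tau(u-1)v_k,\qquad |y|\leq\tfrac12,$$
form a hand on $i$. Its height functions are $g_k/\tau$, and its cores are the segments
from the centers of the faces of the simplex to $p$. Its type is $\theta$.

Pushing this hand by the amount $1$ gives an immersion $j'$ whose $k$th sheet is the
graph $y+\psi(y)v_k$, where $\psi(y)=\tau(\beta(y/\ep)-\beta(y))$. Note that
$\psi\leq0$, and $\psi=0$ near $0$. The graphs of $\lambda\psi$, $0\leq\lambda\leq1$,
give a path from $j$ to $j'$ which is constant near $p$ and outside $B$. Along this path
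the $k$th sheet is embedded in the half-space $g_k\leq0$. These $r$ half-spaces have only
$p$ in common, so $p$ is always the only $r$-tuple point. Thus $j$ and $j'$ have the same
two adjacent chambers. Both $H$ and the push cross in the direction in which the simplex
lying on the positive side of all $r$ sheets shrinks. So they have the same initial
chamber and the same terminal chamber.

(2) Let $(j,p)$ be the point of crossing. Near it, the complement of $P$ in
$\tN\times\tM$ is a two-sided hypersurface. Take a ball about $p$ which meets only the
sheet being crossed, with coordinates in which this sheet is a hyperplane, and take a
vector $v$ pointing into the local side which $p_t$ leaves. The formulae above give an
immersion $i$, a finger on it with side $s$, and a path from $(j,p)$ to $(j',p)$ along
which $p$ lies on exactly one sheet. No multiple points are created, and we conclude as
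in (1).
\end{proof}

\begin{prop}\label{pdeg}
The map $\pi_0(P)\to\cC\times L$, which takes $(i,p)$ to the chamber of $i$ and
$\deg(i,p)$, is a bijection.
\end{prop}

\begin{proof}
Lemma \ref{lcross}(2), applied to a push run backwards, gives
$U_{-s}U_s=\mathrm{id}$. Now take a system of two fingers with the same tip and with sides
$s,s'$. By Lemma \ref{lthin} we may push them through in either order, staying in $\tN$,
and the result is the same. By Lemma \ref{lcross}(2), $U_sU_{s'}=U_{s'}U_s$. So the maps
$U_s$ define an action of $L$ on $\pi_0(P)$. The element $\ell\in L$ preserves the chamber
and adds $\ell$ to the degree. This proves surjectivity.

Two points of $P$ over the same chamber are joined by a path in $\tN\times\tM$ with finitely
many transverse crossings of single sheets. By Lemma \ref{lcross}(2), their components differ
by the action of some $\ell\in L$. If their degrees are equal then $\ell=0$.
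\end{proof}

\section{Completeness of $\mu$}\label{scomp}

To verify the relations of $\Gamma$ we will need immersions with a prescribed multiple point.

\begin{lemma}\label{lreal}
Let $\ell\in L$ and $s_1,\dots,s_n\in S$. Let $g_1,\dots,g_n$ be non-zero linear functions in
a chart centered at $p\in\tM$, any $r$ of which have $p$ as their only common zero. Then there
is $j\in\tA$ such that:
\begin{enumerate}
\item near $p$ the sheets of $j$ are the $n$ hyperplanes $g_k=0$, and the side $g_k>0$ is $s_k$;
\item the degree at $p$ becomes $\ell$ when each sheet is moved slightly into $g_k<0$;
\item $j$ has no $r$-tuple point in $M$ other than the image of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $i$ with $(i,p)\in P$. By pushing fingers through $p$ we may assume $\deg(i,p)=\ell$.
Take a system with tip $p$, sides $s_k$ and height functions $g_k$, and push every finger by the
amount $1$. By Lemma \ref{lthin}(1) the result satisfies (1) and (2). In a small closed ball $B$
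about $p$, the only $r$-tuple point is $p$. A small generic perturbation, fixed on the preimage
of a smaller ball, removes the $r$-tuple points outside $B$ and creates none in $B$.
\end{proof}

If the sheets of such a $j$ are moved slightly near $p$, and the motion is tapered off inside $B$,
then all $r$-tuple points remain near $p$. So in describing such families we give only the
equations of the sheets near $p$.

\begin{thm}\label{tbij}
The map $\Phi:\cC\to\Gamma$ is a bijection.
\end{thm}

\begin{proof}
Let $\theta=(\ell;s_1,\dots,s_r;o)$ be arbitrary, and let $C\in\cC$. By Proposition \ref{pdeg}
and Lemma \ref{lmove}(1), some immersion in $C$ carries a hand of type $\theta$. Let
$T(\theta)C$ be the chamber reached by pushing it through. By Proposition \ref{pdeg} and
Corollary \ref{cwell}(2), this depends only on $\theta$ and $C$. Lemma \ref{lcross}(1) now says:
\begin{enumerate}
\item[$(*)$] If a generic regular homotopy starts in $C$ and has a single $r$-tuple point, of
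normalized type $\theta$, then it ends in $T(\theta)C$.
\end{enumerate}
We show in three steps that the maps $T(\theta)$ define an action of $\Gamma$. Write
$\mathbf{s}=(s_1,\dots,s_r)$.

\emph{Step 1: The $T(\theta)$ are commuting bijections.}
Run the push of a hand backwards. The functions $-f_k$ are normalized for the reversed time. So by
$(*)$, $T(\bar\theta)T(\theta)=\mathrm{id}$, where
$$\bar\theta=\big(\ell+s_1+\dots+s_r;\,-\mathbf{s};\,(-1)^{r+1}o\big).$$
As $\theta\mapsto\bar\theta$ is an involution, $T(\bar\theta)=T(\theta)^{-1}$.

Let $\theta,\theta'$ be types with degrees $\ell,\ell'$. Choose $i\in C$ and $p$ with
$\deg(i,p)=\ell$, and a point $p'$ off $\tilde\imath(\tF)$ with a different image in $M$. By
pushing fingers through $p'$, with cores missing the image of $p$, we arrange that also
$\deg(i,p')=\ell'$. By Lemma \ref{lmove}(1) there is a system consisting of two hands, with tips
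$p,p'$ and types $\theta,\theta'$. Push them through one after the other, in either order. By
Lemma \ref{lthin}, each push has a single $r$-tuple point, and does not change the degree at the
other tip. The two orders give the same result, so by $(*)$,
$T(\theta)T(\theta')C=T(\theta')T(\theta)C$.

Thus the $T(\theta)$ generate an Abelian group $G$ of permutations of $\cC$. By $(*)$ it is
transitive. Therefore two elements of $G$ which agree on one chamber are equal.

\emph{Step 2: There is a homomorphism $T:\Gamma_0\to G$ taking $o\,[\ell;\mathbf{s}]$ to
$T(\ell;\mathbf{s};o)$.}
Apply $(*)$ to the push of a hand, using another order of the sheets or another lift of the tip.
For any permutation $\sigma$ and any $\alpha\in\pi$ we get
\begin{equation}\label{e1}
T(\ell;\mathbf{s};o)=T(\ell;\sigma\mathbf{s};\operatorname{sgn}(\sigma)o)
=T(\alpha*\ell;\alpha\mathbf{s};w(\alpha)o).
\end{equation}

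Next take $j$ as in Lemma \ref{lreal}, with $g_1,\dots,g_m$ coordinates and
$g_r=-(g_2+\dots+g_m)$. For small $\lambda$ and $t$, consider the immersions whose sheets are the
zero sets of
$$f_k=g_k\quad(k\leq m),\qquad f_r=g_r-\lambda g_1-t .$$
Then $\lambda f_1+f_2+\dots+f_r=-t$, and there is an $r$-tuple point if and only if $t=0$. So all
the immersions with $t<0$ lie in one chamber $C_-$, and all those with $t>0$ lie in one chamber
$C_+$. For fixed $\lambda\neq0$, the path in $t$ is generic and $\lambda f_1,f_2,\dots,f_r$ are
normalized. For $\lambda>0$ the type is $(\ell;\mathbf{s};o)$, where $o$ can be prescribed by the
choice of chart. For $\lambda<0$ it is $(\ell+s_1;-s_1,s_2,\dots,s_r;-o)$. By $(*)$ both of the
corresponding elements of $G$ take $C_-$ to $C_+$, so
\begin{equation}\label{e2}
T(\ell;\mathbf{s};o)=T(\ell+s_1;-s_1,s_2,\dots,s_r;-o).
\end{equation}

By \eqref{e1}, the same identity holds in each of the $r$ positions. Applying it once in each
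position gives
$$T(\ell;\mathbf{s};-o)=T\big(\ell+s_1+\dots+s_r;-\mathbf{s};(-1)^{r+1}o\big)
=T(\ell;\mathbf{s};o)^{-1},$$
where the last equality is from Step 1. In view of this, \eqref{e1} and \eqref{e2} are exactly the
relations (R1), (R3) and (R2).

By $(*)$ we now know that for any generic $H$, the element $T(\mu_0(H))$ takes the chamber of $H_0$
to that of $H_1$.

\emph{Step 3: $T$ factors through $\Gamma$.}
Given $\ell,s_0,\dots,s_r$, take $j$ as in Lemma \ref{lreal}, with linear functions
$g_0,\dots,g_r$ any $m$ of which are independent. For $z=(z_0,z_1)$ in a small round disc $\Delta$,
let $H_z$ have as sheets the zero sets of
$$f_0=g_0-z_0,\qquad f_1=g_1-z_1,\qquad f_k=g_k\quad(k\geq2).$$
The $f_k$ are local coordinates on $\tM\times\Delta$, and the $r$-tuple points of the track are the
coordinate axes. Any two axes span a plane on which $m$ of the $f_k$ vanish, and this plane is a graph
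over $\Delta$. So the axes project to $r+1$ distinct lines through the center of $\Delta$, and the loop
$\partial H$ is generic. By Proposition \ref{pdisc},
$\mu_0(\partial H)=\pm\partial[\ell;s_0,\dots,s_r]$. Since $\partial H$ is closed,
$T(\partial[\ell;s_0,\dots,s_r])$ fixes a chamber. Hence it is the identity.

We have shown that $\Gamma$ acts transitively on $\cC$. Pushing through a hand of type
$(\ell;\mathbf{s};o)$ has $\mu=o\,[\ell;\mathbf{s}]$, so $\Phi(T(x)C)=\Phi(C)+x$ for all $x\in\Gamma$.
Thus $\Phi$ is onto. If $\Phi(C)=\Phi(C')$, write $C'=T(x)C$. Then $x=0$, and so $C=C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Part (2) is the surjectivity of $\Phi$.

For (1), $\mu$ is a homotopy invariant and each $r$-tuple point contributes one signed generator. So the
word length is a lower bound. Conversely, let $\mu(H)$ be a sum of $n\geq0$ signed generators. Starting at
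$i_0$, push through $n$ hands of the corresponding types, moving within a chamber between the pushes. By
Theorem \ref{tbij} we arrive in the chamber of $H_1$ in $\tA$, and we continue within it to $H_1$. This
path has $n$ $r$-tuple points. It is homotopic to $H$ since $\tA$ is simply connected.

For (3), the stated condition means that $\tF$ is connected. Assume this, so that $S=\{s,-s\}$, where
possibly $s=-s$. By (R1) and (R2), $\Gamma$ is generated by the elements $c_\ell=[\ell;s,\dots,s]$, and
$2c_\ell=0$. Since $r+1$ is odd,
$$0=\partial[\ell;s,\dots,s]=c_\ell-c_{\ell+s}.$$
As $s$ generates $L$, all the $c_\ell$ are equal. On the other hand, sending every generator to $1\in\Z/2$
respects all the relations. So $\Gamma\cong\Z/2$, and $\mu$ counts $r$-tuple points mod 2.

If $\tF$ is disconnected, send a generator to $(1,0)$ if all its sides belong to one component of $\tF$,
and to $(0,1)$ otherwise. This respects the relations and maps $\Gamma$ onto $(\Z/2)^2$.
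\end{proof}

\section{Chambers in Euclidean Space}\label{scount}

Let $M=\R^m$, so that $\tF=F$, and take $p_0$ in the unbounded component of $\R^m-i_0(F)$. Then
$\deg(i,p)$ can be computed along a path from infinity to $p$, keeping $i$ fixed. So it depends only on the
image of $i$ in $A$. Hence $\mu(H)$ does not depend on the lift of $H$ to $\tA$, and $\mu$ restricts to a
homomorphism on $\pi_1(A,i_0)$. The chambers in $A$ are the orbits of $\pi_1(A,i_0)$ on $\cC$, so Theorem
\ref{tbij} gives a bijection
\begin{equation}\label{e3}
\pi_0(N\cap A)\;\cong\;\Gamma\,/\,\mu(\pi_1(A,i_0)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gen}(3), $\Gamma=\Z/2$ and $\mu$ counts quadruple points mod 2. By the theorem of [N1]
quoted in the introduction, $\mu$ vanishes on loops. So by \eqref{e3} there are exactly two chambers in $A$,
and they are distinguished by $Q$. The last assertion follows from Theorem \ref{gen}(1).
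\end{proof}

\begin{proof}[Proof of Theorem \ref{euc}]
Let $F$ be connected and $m$ odd. Then $\Gamma=\Z/2$, and we must show that $\mu$ vanishes on loops. The
case $m=3$ has been done, so let $m\geq5$. The track of a generic loop is an immersion
$$F\times S^1\to\R^m\times S^1\subseteq\R^{m+1},$$
which we may perturb to be self-transverse without changing the number of $r$-tuple points. Eccles [E]
proved that a self-transverse immersion of a closed oriented $m$-manifold into $\R^{m+1}$ has an even number
of $(m+1)$-tuple points, unless $m=0,1$ or $3$. So $\mu$ vanishes on loops.

In the remaining cases, let $b=r$ if $F$ is connected (so that $m$ is even), and let $b=1$ if $F$ is
disconnected. In both cases $b$ is odd. Let $\pm s$ be the two sides of one component of $F$. For a list
$(\ell;s_1,s_2,\dots)$, define its \emph{level} to be the coefficient of $s$ in $\ell$, minus the number of
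entries equal to $-s$. Let $X$ be the $\Z/2$ vector space with basis $x_n$, $n\in\Z$. Send a generator of
level $n$ to $x_n$ if exactly $b$ of its entries are $\pm s$, and to $0$ otherwise. This respects (R1) and
(R2), and (R3) is vacuous.

Consider $\partial[\ell;s_0,\dots,s_r]$, and let $n$ be the level of $(\ell;s_0,\dots,s_r)$. If
$s_k\neq\pm s$, the two terms omitting $s_k$ have the same image, and cancel. If $s_k=\pm s$, they have levels
$n$ and $n+1$, and they contribute only if exactly $b+1$ of $s_0,\dots,s_r$ are $\pm s$. In that case the
total is $(b+1)(x_n+x_{n+1})=0$. So we get a homomorphism of $\Gamma$ onto $X$, and $\Gamma$ is not finitely
generated.

On the other hand, by the Smale--Hirsch theorem [H], $A$ is weakly homotopy equivalent to a component of the
space of sections of a bundle over $F$, with fiber homotopy equivalent to $SO_m$. The homotopy groups of
$SO_m$ are finitely generated Abelian, so by induction on the cells of $F$ the group $\pi_1(A,i_0)$ is
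polycyclic. In particular it is finitely generated, and therefore the quotient in \eqref{e3} is infinite.
\end{proof}

\end{document}
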